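\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{\widehat F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mom}[2]{|\!|\!|#1|\!|\!|_{#2}}

\title{Sharp concentration of polynomial random matrices\\ via the Efron--Stein decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $N\times N$ matrix whose entries are polynomials of degree $k$ in independent random variables. Rajendran and Tulsiani bounded $\|F\|$ by the norms of matrices of derivatives of $F$, multiplied by powers of $\log N$. Bandeira, Lucca, Nizi\'c-Nikolac and van Handel removed these factors, up to an unspecified constant, at the price of an error term that carries $(k+2)/2$ or $(k+3)/2$ logarithms.

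We prove a bound, for arbitrary product distributions, in which each derivative matrix has coefficient one and the error term carries $k/2$ logarithms. Both are optimal. When the covariance error is small, we also determine the norm itself: $\|F\|=(1\pm\eps)\|K_\ell\|$, where $K_\ell$ is the deterministic Kikuchi matrix of $F$ at the constant level $\ell=O_k(\eps^{-1/2})$. The power of the logarithm in the hypothesis and the dependence of $\ell$ on $\eps$ are again optimal.

As an application, we find the norms of a large class of sparse graph matrices up to constant factors.
\end{abstract}

\section{Introduction}

Spectral algorithms and lower bounds for semidefinite programs often come down to an estimate on the norm of a random matrix. When the matrix is linear in independent random variables, this norm can frequently be computed up to a factor $1+o(1)$ \cite{BBvH,BvH,BKNPW}. Many matrices in applications have higher degree. A typical one has entry $G_{ii'}G_{ij'}G_{ji'}G_{jj'}$ in row $(i,j)$ and column $(i',j')$, where $G$ encodes a random graph. Our goal is to estimate such matrices with comparable precision.

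\paragraph{Matrix-valued polynomial functions.}
Let $\xi_1,\dots,\xi_n$ be independent random vectors of dimension at most $d$, with mean zero and identity covariance. A \emph{pattern} $\alpha$ is a set of pairs $(i,l)$ with distinct \emph{sites} $i\in[n]$ and \emph{labels} $l\in[d]$. Its support is its set of sites, and $\xi^\alpha=\prod_{(i,l)\in\alpha}\xi_{i,l}$. Let $\Gamma_m$ be the set of patterns of size $m$. We write $\alpha\sqcup\beta$ for the union of two patterns with disjoint supports. If the supports meet, any entry indexed by $\alpha\sqcup\beta$ is zero. We study
\[
F=\sum_{|\alpha|\le k}\hF(\alpha)\,\xi^\alpha,\qquad \hF(\alpha)\in\R^{\cI\times\cJ},\qquad N=\min\{|\cI|,|\cJ|\}.
\]
Every matrix polynomial of degree $k$ in independent real variables $Z_i$ with finite moments has this form: let $\xi_i$ list the first nonconstant orthonormal polynomials in $Z_i$. For multilinear polynomials $d=1$, and patterns are subsets of $[n]$.

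A matrix has \emph{type} $(a,b)$ if its rows are indexed by $\cI\times\Gamma_a$ and its columns by $\cJ\times\Gamma_b$. The basic examples are the matrices of expected derivatives,
\[
F_{a,b}[(I,\alpha),(J,\beta)]=\hF(\alpha\sqcup\beta)[I,J],\qquad \sigma=\max_{a,b\ge0}\|F_{a,b}\|.
\]
Let $\|\cdot\|_q$ be the Schatten norm and $\mom Fq=(\E\|F\|_q^q)^{1/q}$. For Rademacher variables, Rajendran and Tulsiani \cite{RT} proved that
\begin{equation}\label{eq:RT}
\mom{F-\E F}{2t}^{2t}\le\sum_{1\le a+b\le k}(16tk)^{(a+b)t}\,\|F_{a,b}\|_{2t}^{2t}.
\end{equation}
Their theorem for general product distributions has $Ct^2dk^4$ in place of $16tk$, and multiplies the derivative matrices by random diagonal matrices. One takes $t$ logarithmic in the dimension, so both bounds lose powers of a logarithm.

\paragraph{The error parameters.}
Three quantities govern our error terms.
\begin{enumerate}
\item \textbf{Covariance.} Following \cite{BLNvH}, let $v_m$ be the largest norm, over $1\le j\le m$, of the matrix with entry $\hF(\alpha\sqcup\beta)[I,J]$ in row $\alpha\in\Gamma_j$ and column $(I,J,\beta)$, where $\beta\in\Gamma_{m-j}$. Put $v=\max_m v_m$.

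\item \textbf{Crossings.} Let $W$ have type $(a,b)$ and let $1\le j\le b$. For rows $e,f$ of $W$ and $\alpha,\beta\in\Gamma_j$, put
\[
W^{\star j}[(e,\alpha),(f,\beta)]=\sum_{J\in\cJ}\ \sum_{\delta\in\Gamma_{b-j}}W[e,(J,\delta\sqcup\beta)]\,W[f,(J,\delta\sqcup\alpha)].
\]
Let $\omega(W)^2$ be the largest norm among the matrices $W^{\star j}$ $(1\le j\le b)$ and $(W^\top)^{\star j}$ $(1\le j\le a)$. We will see that
\begin{equation}\label{eq:omega}
\omega(F_{a,b})\le2^{(a+b)/2}\min\{\|F_{a,b}\|,\,v_{a+b}\}.
\end{equation}

\item \textbf{Large coordinates.} For $Q\subseteq[n]$ and vectors $(y_i)_{i\in Q}$, let
\[
\partial_{Q,y}F=\sum_{\supp\gamma=Q}y^\gamma\sum_\beta\hF(\gamma\sqcup\beta)\xi^\beta .
\]
Let $r_{a,b,c}$ be the supremum of $\|(\partial_{Q,y}F)_{a,b}\|$ over $|Q|=c$ and unit vectors $y_i$. Given $t$, let $\kappa$ be either an almost sure bound on all $\|\xi_i\|$ or the number $(n\max_i\E\|\xi_i\|^{2t})^{1/2t}$. Put
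\[
\rho=\sum_{\substack{a,b\ge0,\ c\ge1\\ m=a+b+c\le k}}\kappa^c\,t^{m/2}\min\{t^{c/2}r_{a,b,c},\,v_m\}.
\]
\end{enumerate}

\paragraph{A bound with coefficient one.}
Our first result moves the factors of $t$ in \eqref{eq:RT} off the main terms.

\begin{theorem}[Moment bound]\label{thm:main}
For every integer $t\ge1$,
\[
\mom{F-\E F}{2t}\le N^{1/2t}\bigg[\sum_{1\le m=a+b\le k}\Big(\|F_{a,b}\|^{2/m}+11\,t\,\omega(F_{a,b})^{2/m}\Big)^{m/2}+C_k\,\rho\bigg],
\]
where $C_k$ depends only on $k$. For Rademacher variables the term $C_k\rho$ can be omitted. If $F_{a,b}=\sum_jW_j$, its term may be replaced by the sum of the corresponding terms for the $W_j$.
\end{theorem}

By \eqref{eq:omega}, each term of the sum is at most $(23t)^{m/2}\|F_{a,b}\|$. So for $t\ge\log N$ we recover \eqref{eq:RT} up to constants, with no factor $k$ next to $t$. The other half of \eqref{eq:omega} gives, for $t\ge\log 2N$,
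\begin{equation}\label{eq:cor}
\E\|F-\E F\|\le C_k\big(\sigma+\kappa^k\,t^{k/2}\,v\big).
\end{equation}
The best earlier bounds of this form that we know, for $k\geq 2$, are due to Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite[Theorems 2.5 and 2.7]{BLNvH}. They treat homogeneous multilinear polynomials and take $t$ of order $\log(|\cI|+|\cJ|+n)$. The power of $t$ there is $(k+2)/2$ for subgaussian variables and $(k+3)/2$ in general. The power $k/2$ in \eqref{eq:cor} is optimal.

\paragraph{Determining the norm.}
Theorem~\ref{thm:main} adds the norms of the $F_{a,b}$, which can lose a constant factor. To remove this loss we assemble them into one matrix. The \emph{Kikuchi matrix} of $F$ has entries
\[
K[(I,\theta\sqcup\alpha),(J,\theta\sqcup\beta)]=\hF(\alpha\sqcup\beta)[I,J]
\]
for patterns $\theta,\alpha,\beta$ with pairwise disjoint supports, and all other entries zero. In the multilinear case $K[(I,S),(J,T)]=\hF(S\triangle T)[I,J]$. Let $K_\ell$ be its restriction to patterns of size at most $\ell$.

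\begin{theorem}[Sharp norm]\label{thm:sharp}
Let $0<\eps<1$ and $\ell=\lceil C_k\eps^{-1/2}\rceil$. There is $\eta=\eta(k,d,\eps)>0$ with the following property. Suppose that for some integer $t\ge\eta^{-1}\log2N$,
\[
\Delta:=\sum_{m=1}^kt^{m/2}v_m+\rho\le\eta\,\sigma .
\]
Then
\[
\Big(\E\big(\|F\|-\|K_\ell\|\big)^2\Big)^{1/2}\le\eps\|K_\ell\|\qquad\text{and}\qquad\mom F{2t}\le(1+\eps)\|K_\ell\|.
\]
\end{theorem}

For $\kappa=O(1)$ it is enough that $v(\log 2N)^{k/2}\ll\sigma$, and this cannot be relaxed to $O(\sigma)$. The polynomial need not be homogeneous, multilinear or decoupled. The matrix $K_\ell$ has polynomial size and depends only on the coefficients, so the theorem is also a universality statement.

\paragraph{Techniques.}
Instead of recursing on the degree, we bound multiplication by $F$ on functions of Efron--Stein degree $O(t)$. For linear Gaussian models, this passage to Fock space is due to Basu, Kothari and Midha \cite{BKM} and to Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. The latter obtain an error of order $\sqrt{\log N}$ times a parameter that is at most $\min\{\sigma,v\}$, and we claim no novelty for $k=1$.

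Two steps are needed in higher degree. First, the operator associated with $F_{a,b}$ is a sum of many almost orthogonal copies of $F_{a,b}$. We apply a Cotlar--Stein estimate to the fractional powers $a/m$ and $b/m$ of this matrix, which produces the exponent $k/2$. Second, we show that when $v$ is small, $K$ has essentially no larger norm on any window of consecutive levels than on the lowest levels. This step is modelled on the faithfulness of the Fock representation of Toeplitz algebras \cite{Pim}. It also uses the power trick familiar from strong convergence (see \cite{BC}) and IMS localization.

\paragraph{Applications.}
Norm bounds for graph matrices \cite{AMP} on sparse random graphs were obtained in \cite{JPRTX,RT}, with polylogarithmic losses. Section~\ref{sec:graph} removes these losses for a large class of shapes. For the $p$-biased version of the example above it gives $\E\|F\|=\Theta(n)$ whenever $n^{-1/2}\log^4n\le p\le1/2$. Bounds in terms of $v$ do not give this, since $v$ and $\sigma$ have the same order in that example. The need for a finer parameter was pointed out in \cite{Open}.

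\paragraph{Other related work.}
Iterating the noncommutative Khintchine inequality goes back to Haagerup and Pisier \cite{HP}. Tulsiani and Wu \cite{TW} combine decoupling with an iterated Rosenthal inequality. The sum $\sum\|F_{a,b}\|$ is the analogue of Buchholz's operator-valued Haagerup inequality on free groups \cite{Buc}. Zhao \cite{Zhao} characterizes the moments of Gaussian chaoses in any Banach space in terms of expected norms, which for matrices remain to be estimated. Xu, Fu, Qiao and Tao \cite{XFQT} determine the exact logarithmic exponent of every dense graph matrix. Kikuchi matrices of this kind were introduced in \cite{WEM}.

\paragraph{Potential extensions.}
Because of the factor $N^{1/2t}$, Theorem~\ref{thm:main} does not supersede \eqref{eq:RT} for $t\ll\log N$. We have not made $\eta$ explicit, and we do not know whether $\omega$ can replace $v$ in Theorem~\ref{thm:sharp}. Sparse graph matrices whose norms really do contain a logarithm are not treated.

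\paragraph{Organization of the paper.}
After the preliminaries, we prove Theorem~\ref{thm:main} for Rademacher variables in Section~\ref{sec:rad} and in general in Section~\ref{sec:gen}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. Section~\ref{sec:tight} shows optimality, and Section~\ref{sec:graph} treats graph matrices.

\section{Preliminaries}

\subsubsection*{Lifted operators}

Let $\Gamma=\bigcup_h\Gamma_h$. A vector supported on $\cJ\times\Gamma_h$ has \emph{level} $h$. For $\psi\in\R^{\cJ\times\Gamma}$ and $\theta\in\Gamma$, put $\psi_\theta[J,\beta]=\psi[J,\theta\sqcup\beta]$. For $W$ of type $(a,b)$, define $\Op(W)$ by
\[
\ip\phi{\Op(W)\psi}=\sum_\theta\ip{\phi_\theta}{W\psi_\theta},
\]
where $\phi_\theta$ and $\psi_\theta$ are restricted to patterns of sizes $a$ and $b$. This operator maps level $h$ to level $h-b+a$, and $K=\sum_{a,b}\Op(F_{a,b})$. Write $\|\cdot\|_{\le L}$ for the norm of the compression to levels at most $L$. On level $h$ we have $\sum_\theta\|\psi_\theta\|^2=\binom hb\|\psi\|^2$. Hence
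\begin{equation}\label{eq:crude}
\|\Op(W)\|_{\le L}\le L^{(a+b)/2}\|W\|.
\end{equation}
The same bound holds, with $\max_\theta\|W_\theta\|$, if the matrix is allowed to depend on $\theta$.

\subsubsection*{Matrix analysis}

\begin{fact}\label{fact:mask}
In a matrix of type $(a,b)$, setting to zero the entries whose two patterns have intersecting supports multiplies the norm by at most $2^{a+b}$. Moreover, $\|F_{a,b}\|\le2^{a+b}\min\{\|K_k\|,(\E\|F\|^2)^{1/2}\}$.
\end{fact}
\begin{proof}
Choose $R\subseteq[n]$ uniformly, and keep only the rows supported in $R$ and the columns supported outside $R$. The new matrix is $2^{a+b}$ times the expectation of the result. Applied to a block of $K_k$, this operation produces $F_{a,b}$.

For the last bound, fix $R$ and vectors $x,y$ of norm at most one on the kept rows and columns. Put $\phi=\sum_\alpha x[\cdot,\alpha]\xi^\alpha$ and $\psi=\sum_\beta y[\cdot,\beta]\xi^\beta$. These are independent, so $\ip x{F_{a,b}y}=\E\ip\phi{F\psi}\le(\E\|F\|^2)^{1/2}$.
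\end{proof}

A matrix $X$ has \emph{order} $b$ if its columns are pairs $(J,\beta)$ with $\beta\in\Gamma_b$. Both $J$ and the row index $e$ may range over arbitrary finite sets. For $1\le j\le b$ put $X^{[j]}[\beta,(e,J,\delta)]=X[e,(J,\delta\sqcup\beta)]$, where $\beta\in\Gamma_j$. Let $v(X)=\max_j\|X^{[j]}\|$, with $v(X)=0$ if $b=0$. A pattern of size $a+b-j$ splits in at most $2^{a+b}$ ways, so
\begin{equation}\label{eq:vW}
v(F_{a,b}),\ v(F_{a,b}^\top)\le2^{(a+b)/2}v_{a+b}.
\end{equation}

\begin{fact}\label{fact:cs}
Let $X,Y$ have orders $b,a$, and let $\mathcal D\subseteq\Gamma_i$ with $i<\min\{a,b\}$. The matrix with entry
$\sum_J\sum_{\delta\in\mathcal D}X[e,(J,\delta\sqcup\beta)]\,Y[f,(J,\delta\sqcup\alpha)]$
in row $(e,\alpha)$ and column $(f,\beta)$ has norm at most $v(X)v(Y)$.
\end{fact}
\begin{proof}
Its bilinear form at $x,y$ is
\[
\sum_{e,f,J,\delta}\Big(\sum_\beta X[e,(J,\delta\sqcup\beta)]\,y[f,\beta]\Big)\Big(\sum_\alpha Y[f,(J,\delta\sqcup\alpha)]\,x[e,\alpha]\Big).
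\]
The two arrays in parentheses have Euclidean norms at most $v(X)\|y\|$ and $v(Y)\|x\|$.
\end{proof}

Taking $X=Y$ and using \eqref{eq:vW} proves the bound by $v_{a+b}$ in \eqref{eq:omega}.

\begin{fact}\label{fact:count}
Let each element of a finite set $P$ take a value in its own set of size at most $n$, and let $R,R'\subseteq P$. Consider the matrix that counts assignments with prescribed restrictions to $R$ (the row) and $R'$ (the column). Its norm is at most $n^{w/2}$, where $w=|R\triangle R'|+2|P\setminus(R\cup R')|$. Its norm is $\Theta(n^{w/2})$ if all the sets have size $\Theta(n)$.
\end{fact}
\begin{proof}
It is block diagonal in the values on $R\cap R'$, and each block is a constant matrix.
\end{proof}

We also use the Cordes inequality \cite[Theorem IX.2.1]{Bha}: $\|A^sB^s\|\le\|AB\|^s$ for positive semidefinite $A,B$ and $0\le s\le1$.

\subsubsection*{The Efron--Stein decomposition}

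A square-integrable vector-valued function of $\xi$ has an orthogonal expansion $\psi=\sum_S\psi_S$. Here $\psi_S$ depends only on $(\xi_i)_{i\in S}$ and has mean zero in each of these variables. The \emph{degree} of $\psi$ is the largest $|S|$ that occurs. For bounded $\xi_i$, let $\lambda_L(F)$ be the supremum of $\E\ip\phi{F\psi}$ over $\phi,\psi$ of degree at most $L$ and $L^2$ norm one. Then
\begin{equation}\label{eq:moment}
\mom F{2t}\le N^{1/2t}\lambda_{kt}(F).
\end{equation}
Indeed, assume $|\cJ|=N$. We have $\mom F{2t}^{2t}=\sum_J\E\|\cdots FF^\top Fe_J\|^2$ with $t$ alternating factors, and each factor raises the degree by at most $k$.

\section{The basic framework for Rademacher random variables}\label{sec:rad}

The following deterministic estimate underlies Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:key}
Let $W$ have type $(a,b)$ with $m=a+b\ge1$, and let $L\le mt$. Then
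\[
\|\Op(W)\|_{\le L}\le\big(\|W\|^{2/m}+11\,t\,\omega(W)^{2/m}\big)^{m/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for Rademacher variables]
In the Fourier basis, multiplication by $F$ is the matrix $K$. Split $F-\E F$ into homogeneous parts. By \eqref{eq:moment}, the part of degree $m$ contributes at most $N^{1/2t}\sum_{a+b=m}\|\Op(F_{a,b})\|_{\le mt}$. Now apply Lemma~\ref{lem:key}. The statement about decompositions holds because $\Op$ is linear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $\omega=\omega(W)$ and $|W|=(W^\top W)^{1/2}$. We use the following claim.

\begin{claim}\label{claim:orth}
If $b\ge1$, $0<s\le1$ and $\psi$ is a unit vector of level $h$, then
$\sum_\theta\||W|^s\psi_\theta\|^2\le\|W\|^{2s}+\binom hb\omega^{2s}$.
\end{claim}

By the singular value decomposition, $W=|W^\top|^{a/m}U|W|^{b/m}$ with $\|U\|\le1$. Apply Cauchy--Schwarz to $\sum_\theta\ip{\phi_\theta}{W\psi_\theta}$, and then the claim to $W^\top$ and to $W$. This gives
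\[
\|\Op(W)\|_{\le L}^2\le\Big(\|W\|^{2a/m}+\tbinom La\omega^{2a/m}\Big)\Big(\|W\|^{2b/m}+\tbinom Lb\omega^{2b/m}\Big),
\]
where the first factor is omitted if $a=0$ and the second if $b=0$. Normalize $\|W\|=1$ and put $y=et\,\omega^{2/m}$. Since $\binom La\le(emt/a)^a\le(et)^a\binom ma$, the right side is at most
\[
\big(1+\tbinom may^a\big)\big(1+\tbinom mby^b\big)\le(1+4y)^m,
\]
with the same omissions. The last inequality compares coefficients and uses $\binom ma\binom mb\le4^m$. Finally $4e<11$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:orth}]
Let $H=\R^{[n]\times[d]}$. Embed $\R^{\Gamma_h}$ isometrically in $H^{\otimes h}$ by putting $\Psi[x_1,\dots,x_h]=\psi[\{x_1,\dots,x_h\}]/\sqrt{h!}$ when the sites are distinct, and zero otherwise. A matrix $X$ of order $b$ then acts on $\R^\cJ\otimes H^{\otimes b}$, as zero on the orthogonal complement of the embedded space. For $B\in\binom{[h]}b$, let $X_B$ act in this way on $\R^\cJ$ and the tensor factors in $B$. Counting orderings gives $\|X_B\Psi\|^2=\binom hb^{-1}\sum_\theta\|X\psi_\theta\|^2$.

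Put $T_B=(|W|_B)^s$. The quantity in the claim is therefore at most
\[
\Big\|\sum_BT_B^2\Big\|=\big\|(T_BT_{B'})_{B,B'}\big\|\le\max_B\sum_{B'}\|T_BT_{B'}\|\le\max_B\sum_{B'}\|W_BW_{B'}^\top\|^s.
\]
The last step uses the Cordes inequality and the polar decomposition. The term $B'=B$ equals $\|W\|^{2s}$.

If $|B\setminus B'|=j\ge1$, the product $W_BW_{B'}^\top$ sums over $J$ and the $b-j$ common factors. Up to reordering and tensoring with an identity, its entries are $(b-j)!/b!$ times those of $W^{\star j}$, with each pattern of size $j$ listed in all $j!$ orders. So
\begin{equation}\label{eq:cross}
\|W_BW_{B'}^\top\|=\tbinom bj^{-1}\|W^{\star j}\|\le\omega^2. \qedhere
\end{equation}
\end{proof}

The equality in \eqref{eq:cross}, taken with $h=2b$, also shows $\|W^{\star j}\|\le2^b\|W\|^2$. This completes the proof of \eqref{eq:omega}.

\section{The general framework}\label{sec:gen}

For other distributions, multiplication by $F$ differs from $K$, and the variables may be unbounded. Two lemmas deal with these issues. The value of $C_k$ may change between occurrences.

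\begin{lemma}\label{lem:bounded}
If $\|\xi_i\|\le\kappa$ for all $i$ and $L\le2kt$, then $\big|\lambda_L(F)-\|K_L\|\big|\le C_k\rho$.
\end{lemma}

\begin{lemma}\label{lem:trunc}
Let $\kappa=(n\max_i\E\|\xi_i\|^{2t})^{1/2t}$. There are independent vectors $\tilde\xi_i$, with mean zero and identity covariance, such that $\|\tilde\xi_i\|\le C_k\kappa$ and $\mom{F(\xi)-F(\tilde\xi)}{2t}\le C_kN^{1/2t}\rho$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:trunc} we may assume that the variables are bounded. The coefficients are unchanged, and $\rho$ grows by a factor at most $C_k$. Argue as in Section~\ref{sec:rad}, using Lemma~\ref{lem:bounded} to pass from $\lambda_{mt}$ to the Kikuchi matrix of each homogeneous part.
\end{proof}

\subsection{Bounded variables}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $\phi,\psi$ have degree at most $L$ and norm one. The expectation $\E[\xi^\alpha\ip{\phi_S}{\hF(\alpha)\psi_{S'}}]$ vanishes unless $S\triangle S'\subseteq\supp\alpha\subseteq S\cup S'$. We group the remaining terms by $T=S\cap S'$ and $Q=T\cap\supp\alpha$. For $\beta\in\Gamma_b$ avoiding $T$, put
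\[
\psi_T^b[J,\beta]=\E\big[\xi^\beta\,\psi_{T\cup\supp\beta}[J]\ \big|\ \xi_T\big],
\]
and let the other entries be zero. Conditioning on $\xi_T$ gives
\[
\E\ip\phi{F\psi}=\sum_{a,b,c}\sum_{|T|\le L}\E\ip{\phi^a_T}{A^T_{a,b,c}\,\psi^b_T},\qquad A^T_{a,b,c}=\sum_{Q\subseteq T,\ |Q|=c}(\partial_{Q,\xi}F)_{a,b}.
\]

First consider $c\ge1$, and put $m=a+b+c$. The triangle inequality gives $\|A^T_{a,b,c}\|\le L^c\kappa^cr_{a,b,c}$. Next, let $x_\gamma=\xi^\gamma$ for $\gamma\in\Gamma_c$ supported in $T$, and $x_\gamma=0$ otherwise. Then $\|x\|^2\le L^c\kappa^{2c}$, and the Frobenius norm satisfies
\begin{equation}\label{eq:frob}
\|A^T_{a,b,c}\|_2^2=\tbinom{a+b}a\sum_{\beta\in\Gamma_{a+b}}\Big\|\sum_\gamma x_\gamma\hF(\gamma\sqcup\beta)\Big\|_2^2\le2^mv_m^2\|x\|^2.
\end{equation}
By Bessel's inequality, $\sum_T\E\|\psi_T^b\|^2\le L^b$ and $\sum_T\E\|\phi_T^a\|^2\le L^a$. So the terms with $c\ge1$ contribute at most $C_k\rho$ in absolute value.

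For $c=0$, complete $1,\xi_{i,1},\xi_{i,2},\dots$ to an orthonormal basis of the functions of $\xi_i$, using new labels. In the product basis, these terms form the Kikuchi matrix of $F$ over the enlarged label set. That matrix is block diagonal in the part of the pattern that carries new labels. Every block is a principal submatrix of $K_L$, and one block is $K_L$. Hence its norm is $\|K_L\|$.
\end{proof}

\subsection{Unbounded variables}

\begin{claim}\label{claim:der}
If $\|\xi_i\|\le\kappa$ for all $i$ and $Q\ne\emptyset$, then $\mom{\partial_{Q,y}F}{4t}\le C_kN^{1/4t}\rho\prod_{i\in Q}(\|y_i\|/\kappa)$.
\end{claim}
\begin{proof}
Assume $\|y_i\|=1$, and put $c=|Q|$ and $G=\partial_{Q,y}F$. By \eqref{eq:moment}, Lemma~\ref{lem:bounded} and \eqref{eq:crude},
\[
\mom G{4t}\le C_kN^{1/4t}\Big(\sum_{a,b}t^{(a+b)/2}\|G_{a,b}\|+\rho(G)\Big).
\]
As in \eqref{eq:frob}, $\|G_{a,b}\|\le\min\{r_{a,b,c},2^{k/2}v_{a+b+c}\}$. By definition, $r_{a,b,c'}(G)\le r_{a,b,c+c'}$. Also $v_m(G)\le v_{m+c}$, as one sees by extending a test vector $x$ to $x'[\gamma\sqcup\alpha]=y^\gamma x[\alpha]$ for $\supp\gamma=Q$. Thus every term above, multiplied by $\kappa^c$, is at most $C_k$ times a term of $\rho$.
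\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Put $q=2t$ and $\pi=(k+1)^{-2q}/n$. Break ties with independent auxiliary randomness, and let $B_i$ be an event of probability $\pi$ on which $\|\xi_i\|$ takes its largest values. With $\kappa'=(k+1)^2\kappa$ we have $\E[\|\xi_i\|^q\mid B_i]\le\kappa'^q$. In particular $\|\xi_i\|\le\kappa'$ off $B_i$.

Let $\mu_i$ and $\sum_ls_lu_lu_l^\top$ be the conditional mean and the diagonalized conditional covariance of $\xi_i$ given $B_i$. Set $\tilde\xi_i=\xi_i$ off $B_i$. On $B_i$, set $\tilde\xi_i=\mu_i+\sum_l\pm\sqrt{s_l}\,u_l$ with fresh random signs. This preserves the mean and covariance, and $\|\tilde\xi_i\|\le2\kappa'$. The difference $\zeta_i=\xi_i-\tilde\xi_i$ vanishes off $B_i$ and satisfies $\E\|\zeta_i\|^q\le(3\kappa)^q/n$.

Since $F$ is affine in each $\xi_i$,
\[
F(\xi)-F(\tilde\xi)=\sum_{c=1}^k\sum_{|Q|=c}T_Q,\qquad T_Q=(\partial_{Q,\zeta}F)(\tilde\xi).
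\]
Let $B$ be the set of $i$ for which $B_i$ occurs. Only sets $Q\subseteq B$ contribute. For each such $Q$, the number of contributing sets of size $c$ is at most $\binom{|B|}c\le(k+1)^{|B\setminus Q|}$. Therefore
\[
\Big\|\sum_{|Q|=c}T_Q\Big\|_q^q\le\sum_{|Q|=c}(k+1)^{q|B\setminus Q|}\|T_Q\|_q^q .
\]
Condition on the sites in $Q$ and apply Cauchy--Schwarz. We have $\E(k+1)^{2q|B\setminus Q|}\le e$ and $\|T_Q\|_q^{2q}\le N\|T_Q\|_{2q}^{2q}$. By Claim~\ref{claim:der}, the expectation of the sum is at most
\[
\sqrt e\,N(C_k\rho)^q\sum_{|Q|=c}\prod_{i\in Q}\E(\|\zeta_i\|/\kappa)^q\le\sqrt e\,N(3^cC_k\rho)^q. \qedhere
\]
\end{proof}

\section{Reduction to a constant level and proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Throughout this section we consider a sequence of instances with $k,d$ fixed and
\[
\sigma=1,\qquad t/\log2N\to\infty,\qquad\Delta\to0 .
\]
By Lemma~\ref{lem:trunc} we may assume $\|\xi_i\|\le\kappa$. Put $L=kt$. Lemma~\ref{lem:key} and \eqref{eq:omega} give
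\begin{equation}\label{eq:one}
\|\Op(F_{a,b})\|_{\le L}\le1+o(1).
\end{equation}

\begin{lemma}\label{lem:level}
For each fixed $\ell\ge2k$, $\|K_L\|\le\|K_\ell\|+Ck^4/\ell^2+o(1)$, where $C$ is absolute.
\end{lemma}

\begin{lemma}\label{lem:lower}
We have $\operatorname{Var}\|F\|=o(1)$, and $\|K_\ell\|\le\E\|F\|+o(1)$ for each fixed $\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If no $\eta$ works, the counterexamples form a sequence as above. By \eqref{eq:moment} and Lemmas~\ref{lem:bounded}, \ref{lem:level} and~\ref{lem:lower},
\[
\|K_\ell\|-o(1)\le\E\|F\|\le\mom F{2t}\le\|K_\ell\|+Ck^4/\ell^2+o(1),
\]
and the variance of $\|F\|$ tends to zero. Fact~\ref{fact:mask} gives $\|K_\ell\|\ge2^{-k}$. This is a contradiction once $\ell\ge2k$ and $Ck^4/\ell^2<2^{-k}\eps$.
\end{proof}

\subsection{Tame matrices}

In this subsection and the next, operator estimates are uniform over levels at most $L+O(1)$. A sequence of matrices $X$ of fixed order $b$ is \emph{tame} if $\|X\|=O(1)$ and $L^{b/2}v(X)=o(1)$. We regard $X$ as having type $(0,b)$, so $\Op(X)$ lowers the level by $b$.

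\begin{claim}\label{claim:factor}
There are tame $X_{a,b}$ and $Y_{a,b}$, of orders $b$ and $a$, such that
$\Op(F_{a,b})=\Op(Y_{a,b})^\top\Op(X_{a,b})+o(1)$.
\end{claim}
\begin{proof}
For $m=a+b=0$, take $X=F_{0,0}$ and $Y=I$. Otherwise choose $0<\epsilon\le1$ tending to zero so slowly that $L^{m/2}v_m=o(\epsilon)$, and put $u=\epsilon L^{-m/2}$. Write the singular value decomposition as $F_{a,b}=\sum_is_iy_ix_i^\top$, and set
\[
X=\sum_{s_i>u}s_i^{b/m}e_ix_i^\top,\qquad Y=\sum_{s_i>u}s_i^{a/m}e_iy_i^\top .
\]
Then $\Op(Y^\top X)=\Op(Y)^\top\Op(X)$, and \eqref{eq:crude} gives $\|\Op(F_{a,b}-Y^\top X)\|=O(\epsilon)$. Also $\|X\|\le1$, and $X=DF_{a,b}$ for a matrix $D$ of norm at most $u^{-a/m}$. By \eqref{eq:vW},
\[
L^{b/2}v(X)\le L^{b/2}u^{-a/m}2^{m/2}v_m\le2^{m/2}\epsilon^{-1}L^{m/2}v_m=o(1).
\]
The same argument applies to $Y$.
\end{proof}

\begin{claim}\label{claim:comm}
Let $X,Y$ be tame, of orders $b\ge a$, with the same range for the index $J$. Define a matrix of order $b-a$ by
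\[
(X*Y)[e,(f,\beta)]=\sum_J\sum_{\delta\in\Gamma_a}X[e,(J,\delta\sqcup\beta)]\,Y[f,(J,\delta)].
\]
Then $X*Y$ is tame, and $\Op(X)\Op(Y)^\top=\Op(X*Y)+o(1)$.
\end{claim}
\begin{proof}
The map that splits a pattern of size at most $b$ into two parts of given sizes has norm at most $2^{b/2}$. Composing it with $Y$, and with $X$ or $X^{[j]}$, gives
\[
\|X*Y\|\le2^{b/2}\|X\|\|Y\|,\qquad v(X*Y)\le2^{b/2}v(X)\|Y\|.
\]
So $X*Y$ is tame.

Consider an entry of $\Op(X)\Op(Y)^\top$, and let $\theta$ be the common part of its row and column patterns. Write these patterns as $\theta\sqcup\alpha$ and $\theta\sqcup\beta$. The intermediate pattern must have the form $\theta\sqcup\alpha\sqcup\beta\sqcup\delta$. Hence the bilinear form of the product is $\sum_{j=0}^a\sum_\theta\ip{\phi_\theta}{H_{j,\theta}\psi_\theta}$, where, for $|\alpha|=j$ and $|\beta|=b-a+j$,
\[
H_{j,\theta}[(e,\alpha),(f,\beta)]=\mathbf 1_{\supp\alpha\cap\supp\beta=\emptyset}\sum_J\ \sum_{\delta\text{ avoiding }\theta}X[e,(J,\delta\sqcup\beta)]\,Y[f,(J,\delta\sqcup\alpha)].
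\]
For $j\ge1$, Facts~\ref{fact:mask} and~\ref{fact:cs} give $\|H_{j,\theta}\|=O(v(X)v(Y))$. By \eqref{eq:crude}, these terms contribute $O(L^{(a+b)/2}v(X)v(Y))=o(1)$.

If $a=0$, then $H_{0,\theta}=X*Y$. If $a\ge1$, then $X*Y-H_{0,\theta}=X^\theta*Y^\theta$, where the superscript keeps only the columns whose support meets that of $\theta$. Each such column occurs in one of at most $d|\theta|$ rows of $X^{[1]}$. Thus $\|X^\theta\|_2^2\le d|\theta|\,v(X)^2$, and likewise for $Y$. By \eqref{eq:crude}, replacing $H_{0,\theta}$ by $X*Y$ costs $O(L^{(b-a)/2+1}v(X)v(Y))$. This is $o(1)$ because $a\ge1$.
\end{proof}

Taking $Y=X$ shows that $\|\Op(X)\|=O(1)$ for tame $X$. A \emph{letter} is an operator $\Op(X)$ or $\Op(X)^\top$ with $X$ tame. A \emph{word} is a product of a fixed number of letters. Reading a word in the order of application traces a path of levels. The word is an \emph{excursion} if this path ends where it starts and never goes lower.

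\begin{claim}\label{claim:exc}
An excursion equals $A\otimes I+o(1)$, where the matrix $A$ does not depend on the level and $I$ is the identity on patterns.
\end{claim}
\begin{proof}
Suppose there are at least two letters. The first does not lower the level, and the last does not raise it. So some letter $\Op(Y)^\top$ is immediately followed by a letter $\Op(X)$; letters of order zero have both forms. By Claim~\ref{claim:comm} or its transpose, we can replace this pair by one letter, with error $o(1)$. The result is a shorter excursion. Eventually a single letter of order zero remains.
\end{proof}

\begin{claim}\label{claim:shift}
Consider a fixed finite family of words whose paths all start at the same height above their minimum and all end at the same height above it. Let $S(g)$ be their sum, applied so that the minimum is at level $g\ge0$. Then $\|S(g)\|\le\|S(0)\|+o(1)$.
\end{claim}
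\begin{proof}
Cut each word $w$ at its first visit to the minimum, writing $w=U_wD_w$. Then $S(g)=UD$, where $U$ is the block row $(U_w)$ and $D$ is the block column $(D_w)$. Therefore
\[
\|S(g)\|=\|(U^\top U)^{1/2}(DD^\top)^{1/2}\|.
\]
Every block of $U^\top U$ and of $DD^\top$ is an excursion from level $g$. By Claim~\ref{claim:exc}, these operators are $A\otimes I+o(1)$ and $B\otimes I+o(1)$, where $A$ and $B$ are their values at $g=0$. The square root is uniformly continuous on positive semidefinite matrices. So $\|S(g)\|\le\|A^{1/2}B^{1/2}\|+o(1)=\|S(0)\|+o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:level}}

Passing to the Hermitian dilation preserves $\sigma$ and every $\|K_\ell\|$, and multiplies $v_m$ by $\sqrt2$. So we may assume that $K$ is symmetric. Put $w=\ell-k$ and $\lambda=\|K_\ell\|=O(1)$. For $-w\le h\le L$, let $K^{[h]}$ be the compression of $K$ to the nonnegative levels in $[h,h+w]$. We first show that
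\begin{equation}\label{eq:window}
\max_h\|K^{[h]}\|\le\lambda+o(1).
\end{equation}

Fix an integer $q\ge1$ and $x,x'\in[0,w]$. Consider the block of $(K^{[h]})^q$ from level $h+x$ to level $h+x'$, and measure heights relative to $h$. By Claim~\ref{claim:factor}, this block is, up to $o(1)$, the sum of the words of $2q$ letters that go from $x$ to $x'$ and lie in $[0,w]$ after every pair of letters. This family of words does not depend on $h$.

Group the words by their minimum height $j\in[-k,w]$, and let $S_j(\cdot)$ be the sum of group $j$, as in Claim~\ref{claim:shift}. A word that reaches a negative level vanishes. So the block equals
\[
\sum_{j\ge-h}S_j(h+j)+o(1).
\]
Take $h=-j$ for a nonempty group $j$. Then $K^{[h]}$ is a compression of $K_\ell$, and Claim~\ref{claim:shift} yields
\[
\|S_j(0)\|\le\lambda^q+\sum_{j'>j}\|S_{j'}(0)\|+o(1).
\]
Downward induction on $j$ gives $\sum_j\|S_j(0)\|\le2^{\ell+1}\lambda^q+o(1)$. By Claim~\ref{claim:shift} again, the same bound holds for the block at every $h$. There are at most $\ell+1$ block rows and columns, so
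\[
\|K^{[h]}\|^q\le(\ell+1)2^{\ell+1}\lambda^q+o(1).
\]
Since $q$ is arbitrary, \eqref{eq:window} follows.

To combine the windows, put $g(x)=\sqrt{2/(w+2)}\,\sin(\pi(x+1)/(w+2))$ for integers $0\le x\le w$, and $g=0$ elsewhere. Then $\|g\|=1$ and $\|g-g(\cdot+1)\|\le\pi/(w+2)$. Let $G_h$ multiply level $x$ by $g(x-h)$. Since $\sum_hG_h^2=I$, we have $\|\sum_hG_hK_LG_h\|\le\max_h\|K^{[h]}\|$.

On the other hand, $\sum_hG_hK_LG_h$ is obtained from $K_L$ by multiplying each $\Op(F_{a,b})$ by
\[
\ip g{g(\cdot+a-b)}=1-\tfrac12\|g-g(\cdot+a-b)\|^2=1-O(k^2/\ell^2).
\]
By \eqref{eq:one}, it differs from $K_L$ by $O(k^4/\ell^2)$ in norm. \qed

\subsection{Proof of Lemma~\ref{lem:lower}}

Let $\xi^\delta$ be obtained by resampling each $\xi_i$ independently with probability $\delta$. We use the reverse hypercontractive estimate of Mossel, Oleszkiewicz and Sen \cite{MOS}: if two events $A,B$ in a product space each have probability at least $\epsilon$, then
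\begin{equation}\label{eq:MOS}
\Pr[\xi\in A,\ \xi^\delta\in B]\ge\epsilon^{4/\delta}.
\end{equation}
Their statement is for finite spaces, and it extends by approximating $A$ and $B$ with finite product partitions.

\paragraph{Concentration.}
Fix $0<\delta<1$, and put $\xi_i'=(\xi_i^\delta-(1-\delta)\xi_i)/\sqrt{2\delta-\delta^2}$. The vectors $\zeta_i=(\xi_i,\xi_i')$ are independent, with mean zero, identity covariance and norm $O(\kappa)$. Moreover $\xi_i=U^\top\zeta_i$ and $\xi_i^\delta=U'^\top\zeta_i$ for isometries $U,U'$ with $\|U-U'\|=\sqrt{2\delta}$.

The coefficients of $F(\xi)$ and $F(\xi^\delta)$, as polynomials in $\zeta$, are obtained by applying $U$ or $U'$ to every label. Therefore $G=F(\xi)-F(\xi^\delta)$ satisfies
\[
\|G_{a,b}\|\le(a+b)\sqrt{2\delta},\qquad v_m(G)\le2v_m,\qquad r_{a,b,c}(G)\le2r_{a,b,c}.
\]
Theorem~\ref{thm:main} and Markov's inequality now give $\|G\|\le C_k\sqrt\delta$ with probability $1-o(1)$.

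Let $f=\|F\|$ and let $\mu$ be a median of $f$. Apply \eqref{eq:MOS} with $A=\{f\le\mu\}$ and $B=\{f>\mu+C_k\sqrt\delta\}$. It shows that $\Pr[B]\to0$, and the lower tail is symmetric. Since $\delta$ is arbitrary, $f-\mu\to0$ in probability. Theorem~\ref{thm:main} also gives $\E f^4=O(1)$, so $\operatorname{Var}f\to0$.

\paragraph{Changing the measure.}
Put $g=f-\E f$, and let $|T|\le\ell$. For a value $z$ of $\xi_T$,
\[
F(z,\xi_{T^c})-F(\xi)=\sum_{\emptyset\ne Q\subseteq T}(\partial_{Q,z-\xi}F)(\xi).
\]
By Claim~\ref{claim:der}, the norm of this matrix is $O(\rho)$ in $L^2$. Hence $\E[g^2\mid\xi_T]=o(1)$, uniformly in $T$ and $\xi_T$.

Let $\psi$ have degree at most $\ell$ and norm one. Write $\|\psi(\xi)\|^2=\sum_Tq_T$, where $q_T$ is the sum of $\ip{\psi_{T\cup A}}{\psi_{T\cup B}}$ over disjoint $A,B\subseteq T^c$. Condition on $\xi_T$. Terms with different $A\cup B$ are then orthogonal, each union arises at most $4^\ell$ times, and the two factors of each term are independent. Therefore
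\[
\E[q_T^2\mid\xi_T]^{1/2}\le2^\ell\sum_A\E\big[\|\psi_{T\cup A}\|^2\mid\xi_T\big].
\]
Apply Cauchy--Schwarz conditionally and sum over $T$. This gives $|\E[g\|\psi\|^2]|\le4^\ell\cdot o(1)$. Consequently, for any two such functions,
\[
\E\ip\phi{F\psi}\le\tfrac12\E\big[f(\|\phi\|^2+\|\psi\|^2)\big]\le\E f+o(1).
\]
So $\lambda_\ell(F)\le\E f+o(1)$, and Lemma~\ref{lem:bounded} completes the proof. \qed

\section{Why the bounds cannot be improved}\label{sec:tight}

\paragraph{The coefficient one and the level $\ell$.}
Put independent signs on the edges of the complete graph on $n$ vertices. Let $P[I,J]$ be $n^{-k/2}$ times the sum, over self-avoiding paths of length $k$ from $I$ to $J$, of the product of the signs.

Split $P_{a,k-a}$ according to which edges of the path go to the row. By Fact~\ref{fact:count}, the initial segment contributes norm at most $1$. In every other split the row and column share at least two vertices, so it contributes $O(n^{-1/2})$. For the same reason $v=O(n^{-1/2})$. Theorem~\ref{thm:main} with $t=\lceil\log^2n\rceil$ gives $\E\|P\|\le k+1+o(1)$.

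For the converse, let $\psi_h$ be the uniform unit vector on pairs $(J,\theta)$ such that $\theta$ is a path of length $h$ starting at $J$. Delete the first $b$ edges of such a path and prepend $a$ new ones. Counting these moves shows that $\ip{\psi_{h-b+a}}{K\psi_h}\ge1-o(1)$ for $a+b=k$ and $h\ge b$. Testing $K_\ell$ on $\sum_{h\le\ell}\psi_h$ and applying Lemma~\ref{lem:lower} gives $\E\|P\|\to k+1$. So Theorem~\ref{thm:main} is asymptotically an equality for every $k$.

For $k=1$, $K_\ell$ is block tridiagonal, with zero diagonal and blocks of norm at most $1+o(1)$. Thus $\|K_\ell\|\le2\cos(\pi/(\ell+2))+o(1)$, and $\ell=\Omega(\eps^{-1/2})$ is necessary in Theorem~\ref{thm:sharp}.

\paragraph{The exponent $k/2$.}
Let $D$ be an $N\times N$ diagonal matrix with independent entries. Each entry is a product of $k$ independent normalized sums of $M$ signs. Then $\sigma,v\le2^{k/2}$. For $M$ large, the entries are close to products of $k$ Gaussians, so $\E\|D\|\ge c_k(\log N)^{k/2}$. This shows that \eqref{eq:cor} is sharp.

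Now take the direct sum of $P$, with $n=N$, and $A(\log N)^{-k/2}D$ for a large constant $A$. It satisfies $v(\log N)^{k/2}=O(\sigma)$. By \eqref{eq:crude}, it has $\|K_\ell\|\le k+1+o(1)$ for each fixed $\ell$. But its expected norm is at least $c_kA$, so the conclusion of Theorem~\ref{thm:sharp} fails.

\paragraph{The term $\rho$.}
Let $F$ be scalar. Take the product of $c$ centered $\mathrm{Binomial}(n,1/n)$ variables and $m-c$ normalized sums of $M$ signs, with $M\gg n\gg t$. Then $\sigma,v=O(1)$. Also $\kappa^{c'}r_{a,b,c'}$ is $O(1)$ for $c'\le c$ and negligible for $c'>c$. So the bound in Theorem~\ref{thm:main} is $O(t^{(m+c)/2})$. The true moment norm has order $t^{(m-c)/2}(t/\log t)^c$. Hence the exponent $(m+c)/2$ attached to $r_{a,b,c}$ cannot be lowered.

\section{Application: Sparse graph matrices}\label{sec:graph}

Let $0<p\le1/2$. Let $G_{ij}$ be the edge indicators of a $\mathcal G_{n,p}$ graph, normalized to have mean zero and variance one, so that $|G_{ij}|\le p^{-1/2}$. A \emph{shape} $\tau$ is a graph $(V,E)$ with two ordered sets of boundary vertices $U_\tau,V_\tau$. Its graph matrix is
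\[
M_\tau[I,J]=\sum_{\varphi}\prod_{\{x,y\}\in E}G_{\varphi(x)\varphi(y)},
\]
summed over injective $\varphi:V\to[n]$ with $\varphi(U_\tau)=I$ and $\varphi(V_\tau)=J$. A \emph{separator} is a vertex set meeting every path from $U_\tau$ to $V_\tau$. Let $s$ be the minimum size of a separator, and let $E(S)$ be the set of edges inside $S$.

\begin{theorem}\label{thm:graph}
Fix a shape $\tau$ with at least one edge, and suppose that:
\begin{enumerate}
\item[(i)] for every minimum separator $S$, each component of $\tau-S$ meets $U_\tau\cup V_\tau$;
\item[(ii)] every separator $S$ with $E(S)\ne\emptyset$ satisfies $n^{|S|}p^{|E(S)|}\ge n^s(\log n)^{2|E|}$.
\end{enumerate}
Then $\E\|M_\tau\|=\Theta_\tau(n^{(|V|-s)/2})$ for large $n$.
\end{theorem}

Condition (ii) says, up to logarithms, that separators spanning an edge do not dominate the bound of \cite{JPRTX,RT}. Condition (i) excludes the components that produce logarithms in the dense case \cite{XFQT}, as well as components that only contribute a scalar factor. For $p=1/2$ the theorem is contained in \cite{XFQT}.

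\begin{proof}
As in \cite{TW}, color $[n]$ uniformly at random by the vertices of $\tau$. Let $F$ be the part of $M_\tau$ in which each $\varphi(x)$ has color $x$. Then $M_\tau$ is $|V|^{|V|}$ times the average of $F$ over colorings. For the upper bound it suffices to treat one coloring. Take $t=\lceil\log n\rceil$, so that $N^{1/2t}=O(1)$.

Each $F_{a,b}$ with $a+b=|E|$ is a sum of matrices $W$, one for each partition $E=E_1\sqcup E_2$ with $|E_1|=a$. A row of $W$ records $\varphi$ on $R=U_\tau\cup V(E_1)$, and a column records $\varphi$ on $R'=V_\tau\cup V(E_2)$. By (i), $R\cup R'=V$. The set $S=R\cap R'$ is a separator. So Fact~\ref{fact:count} gives $\|W\|\le n^{(|V|-s)/2}$.

\begin{claim}\label{claim:graph}
$\omega(W)^2\le n^{|V|-s-1}$.
\end{claim}

Next we bound $\rho$. Differentiating in $c\ge1$ variables fixes $\varphi$ on the endpoints of a set $E_0$ of $c$ edges. For a partition of the remaining edges, $(R\cap R')\cup V(E_0)$ is a separator spanning at least $c$ edges. By Fact~\ref{fact:count} and (ii),
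\[
\rho=O\Big(t^{|E|}\max_{S:\,E(S)\ne\emptyset}p^{-|E(S)|/2}n^{(|V|-|S|)/2}\Big)=O(n^{(|V|-s)/2}),
\]
where the maximum is over separators. Theorem~\ref{thm:main}, applied with the decomposition into the matrices $W$, now gives $\mom{M_\tau}{2t}=O(n^{(|V|-s)/2})$.

For the lower bound, fix a minimum separator $S$. Let $E_1$ consist of the edges that touch a component of $\tau-S$ meeting $U_\tau$, and let $E_2$ be the rest. Then $R\cap R'=S$. For a balanced coloring, Fact~\ref{fact:count} gives $\|W\|=\Omega(n^{(|V|-s)/2})$. The matrix $(M_\tau)_{a,b}$ dominates $W$ entrywise, so Fact~\ref{fact:mask} gives the same lower bound on $(\E\|M_\tau\|^2)^{1/2}$. Together with the upper bound on the fourth moment, H\"older's inequality gives it for $\E\|M_\tau\|$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:graph}]
By symmetry we need only treat $W^{\star j}$. It is block diagonal, with one block for each set $D\subseteq E_2$ of $j$ edges. This block counts pairs $\varphi,\varphi'$ that agree on $P=V_\tau\cup V(E_2\setminus D)$. Its row records $\varphi|_R$ and $\varphi'|_{V(D)}$, and its column records $\varphi'|_R$ and $\varphi|_{V(D)}$.

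Apply Fact~\ref{fact:count} to two copies of $V$ glued along $P$. A vertex of $V$ contributes $0$ to the exponent $w$ if it lies in at least two of $R$, $P$ and $V(D)$. Otherwise it contributes $2$. Let $S'$ be the set of vertices of the first kind. The block has norm at most $n^{|V|-|S'|}$, and $S'\supseteq S$.

Suppose that $|S'|\le s$. Then $S'=S$ is a minimum separator. A vertex of $V(D)\setminus S$ lies in neither $R$ nor $P$. So it is not a boundary vertex, and all its edges belong to $D$. Hence $V(D)\setminus S$ is a union of components of $\tau-S$ that miss the boundary, and by (i) it is empty. But then the minimum separator $S$ spans the edges of $D$, which contradicts (ii).
\end{proof}

\end{document}
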